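\documentclass[10pt]{article}

\usepackage{amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\providecommand{\C}{}\renewcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ntr}[1]{\langle #1\rangle}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\Os}{O_{\ast}}
\newcommand{\tH}{\tilde{H}}

\begin{document}
\title{A two-moment comparison proof of bulk universality for real non-symmetric random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
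\maketitle

\begin{abstract}
Dubova and Yang, and independently Osman, proved that a real matrix with i.i.d. entries having finite moments has Ginibre local statistics near every non-real point of the bulk. We give a short proof that compares the matrix directly with a Gaussian one, matching only two moments.
\end{abstract}

\tableofcontents

\section{Introduction}
The local eigenvalue statistics of a large matrix with independent entries are expected to depend on the entries only through their first two moments. In the bulk, results of this kind are usually proved by the \emph{three-step strategy}, which goes back to work on Wigner matrices \cite{EPRSY}:
\begin{itemize}
\item approximate the resolvent down to almost the scale of the eigenvalue spacing;
\item identify the local statistics after a small Gaussian matrix has been added;
\item remove the Gaussian matrix by a comparison argument.
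\end{itemize}
The second step is there because the usual comparison argument needs about four matching moments, so it cannot reach the Gaussian ensemble by itself. For non-Hermitian matrices, the first step was carried out in \cite{BYY,AEK}, and the third is the four moment theorem of Tao and Vu \cite{TV15}. At the spectral edge, Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES} showed that two moments suffice for the comparison. Their argument uses the smallness of the density of small singular values at the edge, which has no analogue in the bulk.

The second step in the bulk was carried out for complex entries by Maltsev and Osman \cite{MO}. Real entries were treated by Dubova and Yang \cite{DY} and by Osman \cite{Osm}, who also covers the real axis. These proofs start from an exact integral formula given by a partial Schur decomposition, and evaluate it by supersymmetry and Laplace's method. In the real case this involves Pfaffian integrals, integrals over Stiefel manifolds, an additional angle for each conjugate pair of eigenvalues, and local laws for products of two resolvents.

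In this paper we prove the main theorem of \cite{DY} without the second step, and hence without any of these tools. We quote three results, all stated in the appendices: the single-resolvent local law \cite{AEK}, a polynomial lower bound on the least singular value \cite{TV08}, and the formula for the correlation functions of the real Gaussian matrix \cite{FN,BS,SW}. The earlier proofs use inputs of the same three kinds.

We now describe the ensemble. Fix constants $(\mu_p)_{p\geq1}$. We call an $N\times N$ matrix $X=(x_{ab})$ \emph{admissible} if its entries are real and i.i.d., with
\[
\E x_{ab}=0,\qquad \E x_{ab}^2=N^{-1},\qquad \E|\sqrt N x_{ab}|^p\leq\mu_p\quad\text{for all }p\geq1.
\]
The law of $\sqrt Nx_{ab}$ may depend on $N$ and need not have a density. The following objects are used throughout.
\begin{itemize}
\item $A$ is an admissible matrix. $B$ is an independent real Ginibre matrix, whose entries are centered Gaussians of variance $N^{-1}$.
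\item $z\in\C$ is a fixed point with $|z|<1$. If $X$ has eigenvalues $\lambda_1(X),\ldots,\lambda_N(X)$, counted with multiplicity, its linear statistics near $z$ are
\[
S_f(X):=\sum_{n=1}^N f\big(\sqrt N[\lambda_n(X)-z]\big),\qquad f\in C_c^\infty(\C).
\]
\item The bulk correlation functions of the complex Ginibre ensemble are
\[
\rho^{(k)}_{\mathrm{GinUE}}(w_1,\ldots,w_k):=\det\left[\frac1\pi\exp\left\{-\frac{|w_i|^2+|w_j|^2}{2}+w_i\overline w_j\right\}\right]_{i,j=1}^k.
\]
\end{itemize}

\begin{theorem}\label{theorem:main}
Fix $k\geq1$ and $z\in\C$ with $|z|<1$ and $\im z\neq0$. For every $\varphi\in C_c(\C^k)$,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\E\sum_{\substack{n_1,\ldots,n_k\\ \mathrm{distinct}}}\varphi\big(\sqrt N[\lambda_{n_1}(A)-z],\ldots,\sqrt N[\lambda_{n_k}(A)-z]\big)=\int_{\C^k}\varphi\,\rho^{(k)}_{\mathrm{GinUE}}.
\end{equation}
\end{theorem}

This is Theorem 1 of \cite{DY}, with the universal factors $\sigma_{\mathrm{univ},z}$ and $\Phi_z$ appearing there both identified as $1$. (That paper rescales $z-\lambda_n$ rather than $\lambda_n-z$, which makes no difference since $\rho^{(k)}_{\mathrm{GinUE}}$ is even.) We deduce it from the following comparison, in which $z$ may also be real.

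\begin{theorem}\label{theorem:compare}
For each $k\geq1$ there is $c>0$ such that, for any fixed $|z|<1$ and $f_1,\ldots,f_k\in C_c^\infty(\C)$,
\[
\E\prod_{j=1}^kS_{f_j}(A)-\E\prod_{j=1}^kS_{f_j}(B)=O(N^{-c}).
\]
\end{theorem}

Let us explain why two moments are enough. Let $F$ be a regularized version of $\prod_jS_{f_j}$, and write $D_{ab}=\partial/\partial x_{ab}$. Along the Ornstein--Uhlenbeck flow from $A$ to $B$, the time derivative of $\E F$ is controlled by
\[
N^{1/2}\,\E D_{12}^3F\qquad\text{and}\qquad\E D_{12}^4F,
\]
which come from the third and fourth cumulants. The derivatives of $F$ have order one, so we need cancellation in both expectations. It has two sources.

First, $F$ is invariant under orthogonal conjugation. The law of the matrix is not, but rotating two coordinates changes the expected derivatives of $F$ only by about $N^{-1}$. A rotation by $\pi$ reverses the sign of $D_{12}^3$, which disposes of the third cumulant. General rotations give
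\[
\E D_{12}^4F\approx3\,\E D_{12}^2D_{34}^2F+6\,\E D_{12}D_{34}D_{14}D_{32}F.
\]
Second, integration by parts identifies the two expectations on the right with $N^{-1}\E D_{34}^2\mathcal EF$ and $N^{-2}\E\,\mathcal CF$, where
\begin{equation}\label{eq:operators}
\mathcal E:=\sum_{a,b}x_{ab}D_{ab},\qquad \mathcal C:=\sum_{a,b,c,d}x_{ad}x_{cb}D_{ab}D_{cd}.
\end{equation}
These can be bounded without using the expectation. The operator $\mathcal E$ generates dilations, which move the rescaled eigenvalues at speed $O(N^{1/2})$. Similarly, the resolvent identity shows that $\mathcal CF$ is at most about $N^{3/2}$. In both cases we gain a factor $N^{-1/2}$.

This treatment of the fourth cumulant is the new part of the proof; the surrounding techniques are known. We use Girko's formula \cite{Gir} as in \cite{TV15}, and the cumulant expansion of \cite{KKP}. Running the flow for a long time is standard at the edge \cite{LS,CES}. Our bound on the third cumulant term is a form of the ``unmatched index'' estimates of \cite{SX,CEX}, derived here from rotations. For Hermitian models, Bourgade and Huang \cite{BH} recently found another way to avoid the second step, by showing that the loop equations characterize the limiting process. The two identities above are similar in spirit to loop equations, but we need no characterization theorem. Asymptotic rotation invariance of finite blocks of the resolvent also appears in the recent preprint \cite{ER} on Erd\H{o}s--R\'enyi graphs.

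\subsection{Notation}
We write $a\lesssim b$ or $a=O(b)$ if $|a|\leq Cb$ with $C$ independent of $N$, and we always take $N$ large. Constants depend on the law of an admissible matrix only through $(\mu_p)$. The normalized trace is $\ntr{\cdot}$, the largest modulus of an entry is $\|\cdot\|_{\max}$, and $E_{ab}$ are the matrix units.

For random $a$ and deterministic $b>0$, we write $a\prec b$ if $(\E|a|^p)^{1/p}\lesssim N^\delta b$ for all fixed $p\geq1$ and $\delta>0$. Then $\pp(|a|>N^\delta b)\lesssim N^{-D}$ for all fixed $\delta,D>0$. By the H\"older and Minkowski inequalities, uniform bounds of this type can be multiplied, summed and integrated. They also pass to maxima over $N^{O(1)}$ terms.

A parameter $\epsilon\in(0,1/4)$ will be chosen in Section \ref{section:compare}. We write $a=\Os(b)$ if $a\prec N^{C\epsilon}b$, where $C$ depends only on $k$ and on the number of derivatives involved. That number never exceeds an absolute constant.

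\section{Regularization and cumulant expansion}
In this section we define $F$ and differentiate $\E F$ along the flow. In Sections 2--5, $X$ is an arbitrary admissible matrix. We fix $f_1,\ldots,f_k\in C_c^\infty(\C)$, which we may take real-valued, and a closed disc $K$ centered at $0$ that contains their supports. We always identify
\[
\zeta=\zeta(w):=z+N^{-1/2}w.
\]

\subsection{Preliminary steps}
For $\eta>0$, set
\[
Y:=X-\zeta,\qquad H:=(YY^*+\eta^2)^{-1},\qquad \tH:=(Y^*Y+\eta^2)^{-1},\qquad R:=Y^*H=\tH Y^*,
\]
and
\[
L:=\log\det(YY^*+\eta^2),\qquad
G:=\begin{pmatrix}-i\eta&Y\\Y^*&-i\eta\end{pmatrix}^{-1}=\begin{pmatrix}i\eta H&R^*\\R&i\eta\tH\end{pmatrix}.
\]
We write $G_\zeta(\eta)$, $R_\zeta$ and so on when the parameters matter, and we allow $\eta=0$ in $L$. We have $\|G\|\leq\eta^{-1}$ and
\begin{equation}\label{eq:algebra}
YR=1-\eta^2H,\qquad RY=1-\eta^2\tH,\qquad HY=Y\tH=R^*.
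\end{equation}
Since $X$ is real, replacing $\zeta$ by $\overline\zeta$ conjugates the entries of $H$, $\tH$ and $R$. In particular, $H_\zeta^T=H_{\overline\zeta}$.

Under a variation $\dot Y$ of $Y$, we have $\dot L=2\re\tr R\dot Y$ and $\dot R=\eta^2\tH\dot Y^*H-R\dot YR$. Varying $X$ or $w$ gives
\begin{gather}
D_{ab}L=2\re R_{ba},\qquad D_{ab}D_{cd}L=2\re\big(\eta^2\tH_{bd}H_{ca}-R_{bc}R_{da}\big),\label{eq:DL}\\
\partial_wL=-\sqrt N\ntr{R},\qquad \Delta_wL=4\eta^2\ntr{\tH H}\in[0,4\eta^{-2}].\label{eq:wL}
\end{gather}
We center $L$ by subtracting an affine function of $w$:
\[
U_\eta(w):=L_\zeta(\eta)-N(|z|^2-1)-2\sqrt N\re(\overline zw).
\]
The local law and the least singular value bound enter only through the next lemma.

\begin{lemma}\label{lemma:apriori}
Uniformly in $\eta$ in the indicated ranges,
\begin{align}
\sup_{w\in K}\|G_\zeta(\eta)\|_{\max}&\prec1+(N\eta)^{-1},&& N^{-2}\leq\eta\leq1,\label{eq:G}\\
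\|U_\eta\|_{L^2(K)}&\prec1,&& 0\leq\eta\leq N^{-1},\label{eq:U}\\
\int_K|\ntr{R_\zeta(\eta)}+\overline z|\,d^2w&\prec N^{-1/2},&& 0<\eta\leq N^{-1}.\label{eq:R}
\end{align}
\end{lemma}
\begin{proof}
See Appendix \ref{section:resolvent}.
\end{proof}

From now on $\eta:=N^{-1-\epsilon}$, unless another value is indicated. Girko's formula, which follows from $\Delta\log|w|^2=4\pi\delta_0$, reads $S_f=\frac1{4\pi}\int\Delta f(w)L_\zeta(0)\,d^2w$. We regularize it by setting
\[
\ell_f(X):=\frac1{4\pi}\int\Delta f(w)L_\zeta(\eta)\,d^2w,\qquad F:=\prod_{j=1}^k\ell_{f_j}.
\]
Since $\Delta f$ integrates to zero against affine functions, \eqref{eq:U} shows that, for any fixed smooth $f$ supported in $K$,
\begin{equation}\label{eq:girko}
S_f=\frac1{4\pi}\int\Delta f\;U_0\prec1,\qquad \ell_f=\frac1{4\pi}\int\Delta f\;U_\eta\prec1.
\end{equation}

For a polynomial $\Pi$ in the commuting operators $D_{ab}$, we abbreviate
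\[
\av{\Pi}:=\E(\Pi F)(X).
\]
We have $F(QXQ^T)=F(X)$ for every real orthogonal $Q$. If $Q$ is a permutation matrix, then $QXQ^T$ also has the same law as $X$. Hence $\av{\Pi}$ is unchanged when the indices $1,\ldots,N$ are relabeled.

\subsection{The cumulant expansion}
\begin{defn}
A smooth function $\Phi$ of $X$ is \emph{tame} if, for all monomials $\Pi$ of any fixed degree (including zero) and all $a,b$, we have uniformly
\[
\sup_{0\leq\theta\leq1}|(\Pi\Phi)(X-\theta x_{ab}E_{ab})|=\Os(1).
\]
\end{defn}
The entries of $X$ are tame. So are derivatives, products and averages of uniformly tame functions.

\begin{lemma}\label{lemma:tame}
The entries of $G_\zeta$ are tame, uniformly in $w\in K$. For any fixed smooth $f$ supported in $K$, the function $\ell_f$ is tame. In particular, $F$ is tame.
\end{lemma}
\begin{proof}
Let $G'$ be $G$ evaluated at $X'=X-\theta x_{ab}E_{ab}$. The resolvent identity gives
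\[
\|G'\|_{\max}\leq\|G\|_{\max}+2|x_{ab}|\,\|G\|_{\max}\|G'\|_{\max}.
\]
By \eqref{eq:G}, $|x_{ab}|\|G\|_{\max}\prec N^{-1/2+\epsilon}$. So $\|G'\|_{\max}\leq2\|G\|_{\max}$ for all $\theta$, outside an event of probability $O(N^{-D})$ for every $D$. On that event we use $\|G'\|\leq\eta^{-1}$. Thus $\sup_\theta\|G'\|_{\max}\prec N^\epsilon$.

By \eqref{eq:DL} and $D_{ab}G_{cd}=-G_{ca}G_{N+b,d}-G_{c,N+b}G_{ad}$, every derivative of $G_{cd}$, and every derivative of $L$ of positive order, is a sum of boundedly many products of entries of $G$. It remains to bound $\ell_f(X')$ itself. This follows from \eqref{eq:girko}, the mean value theorem and the bound just obtained for $D_{ab}\ell_f$.
\end{proof}

Let $\kappa_3,\kappa_4=O(1)$ be the third and fourth cumulants of $\sqrt Nx_{11}$.

\begin{lemma}\label{lemma:cumulant}
If $\Phi$ is tame, then
\begin{equation}\label{eq:cumulant}
\E x_{ab}\Phi=\frac1N\E D_{ab}\Phi+\frac{\kappa_3}{2N^{3/2}}\E D_{ab}^2\Phi+\frac{\kappa_4}{6N^2}\E D_{ab}^3\Phi+\Os(N^{-5/2}).
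\end{equation}
If moreover $(a,b)\neq(c,d)$, then
\begin{equation}\label{eq:cumulant2}
\E x_{ab}x_{cd}\Phi=N^{-2}\E D_{ab}D_{cd}\Phi+\Os(N^{-5/2}).
\end{equation}
\end{lemma}
\begin{proof}
Condition on all entries except $x=x_{ab}$. The identity \eqref{eq:cumulant} holds without error for $1,x,x^2,x^3$, hence for the cubic Taylor polynomial of $\Phi$ at $x=0$. The Taylor remainder $r$ satisfies
\[
|D_{ab}^jr|\leq|x|^{4-j}\sup_{0\leq\theta\leq1}|(D_{ab}^4\Phi)(X-\theta xE_{ab})|,\qquad 0\leq j\leq3,
\]
so it contributes $\Os(N^{-5/2})$ to each term of \eqref{eq:cumulant}. For \eqref{eq:cumulant2}, apply \eqref{eq:cumulant} to the tame function $x_{cd}\Phi$, and then expand each of the three resulting terms in $x_{cd}$.
\end{proof}

\subsection{Differentiating along the flow}
Let $X_t:=e^{-t/2}A+(1-e^{-t})^{1/2}B$. After enlarging the constants $\mu_p$, all the matrices $X_t$ and $B$ are admissible. The law of $X_t$ evolves by the Ornstein--Uhlenbeck semigroup. So, taking $X=X_t$ and using \eqref{eq:cumulant},
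\begin{align*}
\frac{d}{dt}\E F(X_t)&=\frac12\sum_{a,b}\E\big[N^{-1}D_{ab}^2F-x_{ab}D_{ab}F\big]\\
&=-\frac{\kappa_3}{4N^{3/2}}\sum_{a,b}\av{D_{ab}^3}-\frac{\kappa_4}{12N^2}\sum_{a,b}\av{D_{ab}^4}+\Os(N^{-1/2}).
\end{align*}
The terms with $a=b$ contribute $\Os(N^{-1/2})$. Relabeling the others, we obtain
\begin{equation}\label{eq:flow}
\left|\frac{d}{dt}\E F(X_t)\right|\lesssim N^{1/2}\big|\av{D_{12}^3}\big|+\big|\av{D_{12}^4}\big|+\Os(N^{-1/2}).
\end{equation}

\section{Estimating the third-order term}
Here we show that $\av{\cdot}$ is almost invariant under rotations of two coordinates. For an orthogonal matrix $Q$, let $\Pi^Q$ be obtained from $\Pi$ by replacing each $D_{ab}$ with $\sum_{c,d}Q_{ca}Q_{db}D_{cd}$, the derivative in the direction $QE_{ab}Q^T$.

\begin{prop}\label{prop:rotation}
Suppose that the degree, the number of terms and the coefficients of $\Pi$ are bounded. Let $Q=e^{\theta J}$, where $J=E_{ij}-E_{ji}$ with $i\neq j$, and $|\theta|\leq\pi$. Then
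\[
\av{\Pi^Q}=\av{\Pi}+\Os(N^{-1}).
\]
\end{prop}
\begin{proof}
The function $\Phi_\theta:=\Pi^QF$ is tame, uniformly in $\theta$. Applying $\Pi$ to the identity $F(QXQ^T)=F(X)$ gives $\Phi_\theta(QXQ^T)=\Phi_0(X)$. Hence $\partial_\theta\Phi_\theta=-\mathcal A\Phi_\theta$, where $\mathcal A$ is the derivative in the direction $JX-XJ$:
\[
\mathcal A=\sum_{l=1}^N\big(x_{jl}D_{il}-x_{il}D_{jl}+x_{lj}D_{li}-x_{li}D_{lj}\big).
\]
We expand $\E\mathcal A\Phi_\theta$ by \eqref{eq:cumulant}. The leading terms cancel in pairs, since for example $D_{jl}D_{il}=D_{il}D_{jl}$. This leaves
\begin{equation}\label{eq:rotation}
\frac{d}{d\theta}\av{\Pi^Q}=-\frac{\kappa_3}{2N^{3/2}}\sum_{l=1}^N\av{(D_{jl}^2D_{il}-D_{il}^2D_{jl}+D_{lj}^2D_{li}-D_{li}^2D_{lj})\Pi^Q}+\Os(N^{-1}).
\end{equation}
Each summand is $\Os(1)$, so the proposition holds with the weaker error $\Os(N^{-1/2})$.

Call a monomial \emph{odd} if some index occurs an odd number of times among its subscripts. The rotation by $\pi$ in the plane of that index and an unused index reverses the sign of the monomial. By the weaker statement, $\av{\Pi'}=\Os(N^{-1/2})$ for every odd monomial $\Pi'$ of bounded degree.

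Now return to \eqref{eq:rotation}. For all but boundedly many $l$, the index $l$ differs from $i,j$ and does not occur in $\Pi^Q$. It then occurs exactly three times in every monomial of the $l$-th summand, so that summand is $\Os(N^{-1/2})$. The right side of \eqref{eq:rotation} is therefore $\Os(N^{-1})$, and we integrate in $\theta$.
\end{proof}

The rotation by $\pi$ in the plane $(1,3)$ sends $D_{12}^3$ to $-D_{12}^3$, so we obtain the following.

\begin{corollary}\label{corollary:third}
We have $\av{D_{12}^3}=\Os(N^{-1})$.
\end{corollary}

\section{Estimating the fourth-order term}
This section is devoted to the following estimate.

\begin{prop}\label{prop:fourth}
We have $\av{D_{12}^4}=\Os(N^{-1/2})$.
\end{prop}

We first use the operators $\mathcal E$ and $\mathcal C$ from \eqref{eq:operators} to bound two other fourth derivatives. We then express $\av{D_{12}^4}$ in terms of them.

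\subsection{The dilation \texorpdfstring{$\mathcal E$}{E}}
\begin{lemma}\label{lemma:dilation}
We have $\av{D_{12}^2D_{34}^2}=\Os(N^{-1/2})$.
\end{lemma}
\begin{proof}
Multiplying $X$, $\zeta$ and $\eta$ by $s>0$ adds $2N\log s$ to $L$. Differentiating at $s=1$ gives
\[
\mathcal EL+VL+2\eta^2\tr H=2N,\qquad V:=(\sqrt Nz+w)\cdot\nabla_w,
\]
where we identify $\C$ with $\R^2$. We integrate this against $\Delta f$. By integration by parts, $-\int\Delta f\,VL=\int(V\Delta f+2\Delta f)L=\int\Delta(Vf)\,L$. Hence
\[
\mathcal E\ell_f=\sqrt N\,\ell_{z\cdot\nabla f}+\ell_{w\cdot\nabla f}-\frac1{2\pi}\int\Delta f\;\eta^2\tr H\,d^2w.
\]
The function $\eta^2\tr H=\eta\sum_{a\leq N}\im G_{aa}$ is tame, because $N\eta\leq1$. By Lemma \ref{lemma:tame} and the product rule, $N^{-1/2}\mathcal EF$ is tame. In particular, $\E D_{34}^2\mathcal EF=\Os(N^{1/2})$.

On the other hand, $D_{34}^2\mathcal E=\mathcal ED_{34}^2+2D_{34}^2$. So \eqref{eq:cumulant} and relabeling give
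\[
\E D_{34}^2\mathcal EF=\frac1N\sum_{a,b}\av{D_{ab}^2D_{34}^2}+\Os(N^{1/2})=N\av{D_{12}^2D_{34}^2}+\Os(N^{1/2}).\qedhere
\]
\end{proof}

\subsection{The operator \texorpdfstring{$\mathcal C$}{C}}
We need a bound on two traces. It uses only \eqref{eq:G} and the identities \eqref{eq:algebra}.

\begin{lemma}\label{lemma:traces}
Let each of $\xi,\xi'$ have the form $\zeta(w)$ or $\overline{\zeta(w)}$ with $w\in K$. Then
\[
|\tr XR_\xi XR_{\xi'}|+|\eta^2\tr X\tH_\xi X^TH_{\xi'}|=\Os\left(\frac{N^2}{1+N|\xi-\xi'|}\right).
\]
\end{lemma}
\begin{proof}
Let $P,P'$ be any of the matrices $R$, $R^*$, $\eta H$, $\eta\tH$, evaluated at $\xi$ or $\xi'$. Their entries are $\Os(1)$ and $\eta\leq N^{-1}$, so
\begin{equation}\label{eq:trivial}
\tr P=\Os(N),\qquad \tr PP'=\Os(N^2),\qquad \eta\tr PP'=\Os(N).
\end{equation}
Since $X=Y_\xi+\xi$ and $X^T=Y_\xi^*+\overline\xi$, the identities \eqref{eq:algebra} give
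\begin{equation}\label{eq:XR}
XR_\xi=\xi R_\xi+1-\eta^2H_\xi,\qquad X\tH_\xi X^T=|\xi|^2\tH_\xi+\xi R_\xi+\overline\xi R_\xi^*+1-\eta^2H_\xi.
\end{equation}
By \eqref{eq:trivial}, the two traces in the lemma equal $\xi\xi'\tr R_\xi R_{\xi'}$ and $|\xi|^2\eta^2\tr H_{\xi'}\tH_\xi$ up to errors $\Os(N)$. These errors are acceptable because $|\xi-\xi'|\leq2$. Both main terms are $\Os(N^2)$. Moreover, inserting $\xi'-\xi=Y_\xi-Y_{\xi'}$ between the two factors gives
\begin{align*}
(\xi'-\xi)\tr R_\xi R_{\xi'}&=\tr(1-\eta^2\tH_\xi)R_{\xi'}-\tr R_\xi(1-\eta^2H_{\xi'}),\\
(\xi'-\xi)\,\eta^2\tr H_{\xi'}\tH_\xi&=\eta^2\tr H_{\xi'}R_\xi^*-\eta^2\tr R_{\xi'}^*\tH_\xi.
\end{align*}
Both right sides are $\Os(N)$ by \eqref{eq:trivial}, which proves the lemma.
\end{proof}

\begin{lemma}\label{lemma:cycle}
We have $\av{D_{12}D_{34}D_{14}D_{32}}=\Os(N^{-1/2})$.
\end{lemma}
\begin{proof}
In $\E\,\mathcal CF=\sum\E x_{ad}x_{cb}D_{ab}D_{cd}F$, the $N^2$ terms with $(a,d)=(c,b)$ are $\Os(N^{-1})$ each. We apply \eqref{eq:cumulant2} to the other terms. Only $O(N^3)$ of them have a repeated index, and these are $\Os(N^{-2})$ each. By relabeling,
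\[
\E\,\mathcal CF=N^2\av{D_{12}D_{34}D_{14}D_{32}}+\Os(N^{3/2}).
\]
It therefore suffices to prove that $\mathcal CF=\Os(N^{3/2})$.

Put $\mathcal C(\Phi,\Psi):=\sum x_{ad}x_{cb}(D_{ab}\Phi)(D_{cd}\Psi)$. By the product rule and \eqref{eq:girko}, we need only show that $\mathcal C(\ell_f,\ell_g)$ and $\mathcal C\ell_f$ are $\Os(N^{3/2})$ for $f,g\in\{f_1,\ldots,f_k\}$. With $\zeta'=\zeta(w')$, the formulas \eqref{eq:DL} give
\begin{align}
\mathcal C(L_\zeta,L_{\zeta'})&=\tr X(R_\zeta+R_{\overline\zeta})X(R_{\zeta'}+R_{\overline{\zeta'}}),\label{eq:C1}\\
\mathcal CL_\zeta&=2\re\big[\eta^2\tr X\tH_\zeta X^TH_{\overline\zeta}-N^2\ntr{XR_\zeta}^2\big].\label{eq:C2}
\end{align}
We must integrate \eqref{eq:C1} against $\Delta f(w)\Delta g(w')$, and \eqref{eq:C2} against $\Delta f(w)$. Uniformly in $\xi\in\C$,
\[
\int_K\frac{d^2w}{1+N|\zeta-\xi|}\lesssim N^{-1/2},\qquad \int_K\frac{d^2w}{1+N|\zeta-\overline\zeta|}\lesssim N^{-1/2}\log N.
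\]
So, by Lemma \ref{lemma:traces}, the right side of \eqref{eq:C1} and the first term in \eqref{eq:C2} contribute $\Os(N^{3/2})$.

The last term in \eqref{eq:C2} has order $N^2$, but it is almost constant in $w$. Indeed, \eqref{eq:XR} gives $\ntr{XR_\zeta}=1+\zeta\ntr{R_\zeta}-\eta^2\ntr{H_\zeta}$. By \eqref{eq:G} and \eqref{eq:R},
\[
\sup_{w\in K}|\ntr{XR_\zeta}|=\Os(1),\qquad\int_K\big|\ntr{XR_\zeta}-(1-|z|^2)\big|\,d^2w=\Os(N^{-1/2}).
\]
Since $\int\Delta f=0$, we conclude that
\[
\int\Delta f\,\ntr{XR_\zeta}^2\,d^2w=\int\Delta f\,\big[\ntr{XR_\zeta}^2-(1-|z|^2)^2\big]\,d^2w=\Os(N^{-1/2}).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:fourth}}
For $u=(u_1,u_3)$ and $v=(v_2,v_4)$ in $\R^2$, consider the polynomial
\[
q(u,v):=\av{(u_1v_2D_{12}+u_1v_4D_{14}+u_3v_2D_{32}+u_3v_4D_{34})^4}-|u|^4|v|^4\av{D_{12}^4}.
\]
Apply Proposition \ref{prop:rotation} to $D_{12}^4$, first in the plane $(1,3)$ and then in the plane $(2,4)$. This shows that $q=\Os(N^{-1})$ uniformly on $|u|=|v|=1$. Since $q$ is homogeneous of degree four in each of $u$ and $v$, and all norms on the space of such polynomials are equivalent, every coefficient of $q$ is $\Os(N^{-1})$. The coefficient of $u_1^2u_3^2v_2^2v_4^2$ is
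\[
6\av{D_{12}^2D_{34}^2}+6\av{D_{14}^2D_{32}^2}+24\av{D_{12}D_{34}D_{14}D_{32}}-4\av{D_{12}^4}.
\]
The first two terms agree by relabeling, so
\[
\av{D_{12}^4}=3\av{D_{12}^2D_{34}^2}+6\av{D_{12}D_{34}D_{14}D_{32}}+\Os(N^{-1}).
\]
Lemmas \ref{lemma:dilation} and \ref{lemma:cycle} complete the proof. \qed

\section{Replacing \texorpdfstring{$\ell_f$}{l\_f} by \texorpdfstring{$S_f$}{S\_f}}
To remove the regularization, we show that $Y$ rarely has a singular value below $\eta$. As in \cite{RV,TV10}, we apply the Berry--Esseen theorem to one row, tested against a normal vector of the other rows.

\begin{lemma}\label{lemma:replace}
For any fixed smooth $f$ supported in $K$, we have $\E|S_f-\ell_f|\prec N^{-\epsilon/4}$.
\end{lemma}
\begin{proof}
Let $s_1,\ldots,s_N$ be the singular values of $Y$, and put $T:=\eta^2\tr H=\sum_n\eta^2/(s_n^2+\eta^2)$. We claim that, uniformly in $w\in K$,
\begin{equation}\label{eq:T}
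\E T\prec N^{-\epsilon/2}.
\end{equation}
Assume this for now. If $T\leq1/2$, then all $s_n\geq\eta$, and so $0\leq U_\eta-U_0=\sum_n\log(1+\eta^2/s_n^2)\leq2T$. By Cauchy--Schwarz,
\[
\E\int_K|U_\eta-U_0|\leq2\int_K\E T+\left(\int_K\pp(T>1/2)\right)^{1/2}\left(\E\int_K|U_\eta-U_0|^2\right)^{1/2}.
\]
This is $\prec N^{-\epsilon/4}$ by \eqref{eq:T}, Markov's inequality and \eqref{eq:U}. The lemma then follows from \eqref{eq:girko}.

We now prove \eqref{eq:T}. By relabeling, $\E T=\E N\eta^2H_{11}$. Choose a unit vector $\mathbf v\in\C^N$, as a measurable function of rows $2,\ldots,N$, that is annihilated by those rows of $Y$. Multiplying by $i$ if necessary, we may assume $\|\re\mathbf v\|^2\geq1/2$. Then
\[
Y\mathbf v=N^{-1/2}y\,\mathbf e_1,\qquad y:=\sum_a\sqrt Nx_{1a}\mathbf v_a-\sqrt N\zeta\mathbf v_1.
\]
We have $N^{-1}|y|^2H_{11}=\mathbf v^*Y^*HY\mathbf v\leq1$. So $N\eta^2H_{11}\leq N^{-\epsilon}$ whenever $|y|\geq N^{-\epsilon/2}$. In addition, $N\eta^2H_{11}=N\eta|G_{11}|\prec1$ by \eqref{eq:G}. By H\"older's inequality, \eqref{eq:T} thus reduces to
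\begin{equation}\label{eq:smallball}
\pp(|y|<N^{-\epsilon/2})\lesssim N^{-\epsilon/2}.
\end{equation}

Let $\eta_0=N^{-1/2}$. On the event $|y|\leq1$, Cauchy--Schwarz gives
\[
|\mathbf v_a|^2\leq\tH(\eta_0)_{aa}\;\mathbf v^*(Y^*Y+\eta_0^2)\mathbf v\leq2N^{-1/2}\|G(\eta_0)\|_{\max}.
\]
By \eqref{eq:G}, the event that $|y|\leq1$ and $\|\mathbf v\|_{\max}>N^{-1/5}$ has probability $O(N^{-1})$. Now condition on rows $2,\ldots,N$, and suppose that $\|\mathbf v\|_{\max}\leq N^{-1/5}$. Then $\re y$ is a constant plus a sum of independent centered variables. Their variances add up to at least $1/2$, and their third absolute moments add up to $O(N^{-1/5})$. By the Berry--Esseen theorem, the conditional probability that $|y|<N^{-\epsilon/2}$ is $O(N^{-\epsilon/2}+N^{-1/5})$. This proves \eqref{eq:smallball}.
\end{proof}

\section{Proof of Theorem \ref{theorem:compare}}\label{section:compare}
By \eqref{eq:flow}, Corollary \ref{corollary:third} and Proposition \ref{prop:fourth}, we have $\frac{d}{dt}\E F(X_t)=\Os(N^{-1/2})$ uniformly in $t$. With $t_0:=(\log N)^2$, it follows that
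\[
\E F(A)-\E F(X_{t_0})=\Os(N^{-1/2}).
\]
Next, $\ell_f=\frac1{4\pi}\int f\Delta_wL$. So \eqref{eq:DL} and \eqref{eq:wL} give the deterministic bounds $|\ell_f|\lesssim\eta^{-2}$ and $|D_{ab}\ell_f|\lesssim\eta^{-1}$, valid at every real matrix. Therefore
\[
|\E F(X_{t_0})-\E F(B)|\lesssim\eta^{-2k}\sum_{a,b}\E|(X_{t_0}-B)_{ab}|\lesssim N^{4k+2}e^{-t_0/2}\lesssim N^{-1}.
\]
Finally, for both $A$ and $B$, we replace the factors $\ell_{f_j}$ of $F$ by $S_{f_j}$ one at a time. All factors are $\prec1$ by \eqref{eq:girko}. So, by Lemma \ref{lemma:replace} and H\"older's inequality, each replacement changes the expectation by $O(N^{-\epsilon/5})$. Altogether,
\[
\E\prod_{j=1}^kS_{f_j}(A)-\E\prod_{j=1}^kS_{f_j}(B)=O\big(N^{-1/2+C\epsilon}+N^{-\epsilon/5}\big),
\]
where $C$ depends only on $k$. We choose $\epsilon$ so that $C\epsilon\leq1/4$. \qed

\section{Proof of Theorem \ref{theorem:main}}
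The last ingredient is the Gaussian case, which is known \cite{FN,BS}. In Appendix \ref{section:ginibre} we recall its short derivation, for $N$ of either parity.

\begin{lemma}\label{lemma:ginibre}
Theorem \ref{theorem:main} holds with $B$ in place of $A$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theorem:main} given Lemma \ref{lemma:ginibre}]
Suppose first that $\varphi=f_1\otimes\cdots\otimes f_k$ with $f_j\in C_c^\infty(\C)$. By inclusion--exclusion, the sum over distinct indices in \eqref{eq:main} equals
\[
\sum_{\mathcal P}\prod_{I\in\mathcal P}(-1)^{|I|-1}(|I|-1)!\,S_{f_I},\qquad f_I:=\prod_{j\in I}f_j,
\]
where $\mathcal P$ runs over the set partitions of $\{1,\ldots,k\}$. So \eqref{eq:main} follows from Theorem \ref{theorem:compare} and Lemma \ref{lemma:ginibre}.

For general $\varphi\in C_c(\C^k)$, choose a nonnegative $\chi\in C_c^\infty(\C)$ such that $\chi^{\otimes k}=1$ on the support of $\varphi$. Given $\delta>0$, the Weierstrass theorem provides a polynomial $P$ in the real and imaginary parts of the variables with $|\varphi-P\chi^{\otimes k}|\leq\delta\chi^{\otimes k}$. We have already proved \eqref{eq:main} for $P\chi^{\otimes k}$ and for $\chi^{\otimes k}$. The expectation and the integral in \eqref{eq:main} are positive linear functionals of $\varphi$, so letting $\delta\to0$ finishes the proof.
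\end{proof}

\appendix
\section{Resolvent estimates for \texorpdfstring{$G_\zeta(\eta)$}{G}}\label{section:resolvent}
In this appendix $\eta$ is again a free parameter. Let $m=m(\eta)$ be the unique positive solution of
\begin{equation}\label{eq:dyson}
\frac1m=\eta+m+\frac{|\zeta|^2}{\eta+m}.
\end{equation}
Note that $m\leq\min(1,\eta^{-1})$. We use the following two published results.

\begin{theorem}[Local law {\cite[Theorem 5.2]{AEK}}]\label{theorem:locallaw}
Fix $\tau,\delta\in(0,1/2)$. Uniformly in admissible $X$, in $|\zeta|\leq1-\tau$ and in $N^{-1+\delta}\leq\eta\leq N$,
\[
\|G_\zeta(\eta)\|_{\max}\prec1,\qquad \ntr{G_\zeta(\eta)}-im\prec(N\eta)^{-1}.
\]
\end{theorem}

The first bound follows from the entrywise law in \cite{AEK}, whose deterministic approximation has bounded entries. The estimates there hold with probability $1-O(N^{-D})$ for every $D$, and they imply our moment version because $\|G\|\leq\eta^{-1}$. The density assumption made elsewhere in \cite{AEK} is not needed for this theorem; see Remark 2.1 there.

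\begin{theorem}[Least singular value {\cite[Theorem 2.5]{TV08}}]\label{theorem:lsv}
For every $D>0$ there is $D'>0$ such that, uniformly in admissible $X$ and $|\zeta|\leq1$, the least singular value of $X-\zeta$ is at least $N^{-D'}$ with probability $1-O(N^{-D})$.
\end{theorem}

The constants in \cite{TV08} depend on the law of $x=\sqrt Nx_{11}$ only through a number $\kappa$ such that $\E x^2\leq\kappa$ and $\E(\alpha x-\beta)^2\mathbf 1_{|x|\leq\kappa}\geq\alpha^2/\kappa$ for all real $\alpha,\beta$. Here $\kappa$ can be chosen in terms of $\mu_4$ alone. Indeed, $\E(\alpha x-\beta)^2=\alpha^2+\beta^2$, and by Cauchy--Schwarz the event $|x|>\kappa$ contributes $O((\alpha^2+\beta^2)/\kappa)$.

\begin{proof}[Proof of Lemma \ref{lemma:apriori}]
Fix a small $\delta>0$ and put $\eta_1=N^{-1+\delta}$.

\emph{Proof of \eqref{eq:G}.} We use the monotonicity argument of \cite{BKY}. The identity $GG^*=G^*G=\eta^{-1}\im G$ gives $|\partial_\eta G_{ab}|=|(G^2)_{ab}|\leq\eta^{-1}\|G\|_{\max}$. Hence $\eta\|G(\eta)\|_{\max}$ is nondecreasing. Together with Theorem \ref{theorem:locallaw}, this gives $\|G(\eta)\|_{\max}\prec1+\eta_1/\eta$ for each $w$. Since $G$ is $\eta^{-2}$-Lipschitz in $\zeta$, a net of polynomial size gives the same bound for the supremum over $K$. As $\delta$ is arbitrary, \eqref{eq:G} follows.

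\emph{Proof of \eqref{eq:U}.} Let $\Lambda(\eta):=\log((\eta+m)^2+|\zeta|^2)-m^2$. By \eqref{eq:dyson}, $m=(\eta+m)/((\eta+m)^2+|\zeta|^2)$, and hence $\Lambda'=2m$. Also, $\partial_\eta L=2N\im\ntr{G}$. At $\eta=N$ we have
\[
|L(N)-N\Lambda(N)|\lesssim N^{-2}\tr YY^*+N^{-1}\prec1.
\]
Integrating the second bound of Theorem \ref{theorem:locallaw} over $[\eta_1,N]$ therefore gives $L(\eta_1)-N\Lambda(\eta_1)\prec1$. Equation \eqref{eq:dyson} can also be written as $(\eta+m)^2+|\zeta|^2=1+\eta/m$. This shows first that $m(\eta_1)\gtrsim1$, and then that $\Lambda(\eta_1)=|\zeta|^2-1+O(\eta_1)$. Since $N|\zeta|^2=N|z|^2+2\sqrt N\re(\overline zw)+|w|^2$, we obtain
\[
U_{\eta_1}(w)\prec N^\delta\qquad\text{uniformly in }w\in K.
\]

Now fix $p\geq2$, and let $\Omega_w$ be the event in Theorem \ref{theorem:lsv} with $D=4p$. On $\Omega_w$, the singular values $s_n$ of $Y$ satisfy
\[
0\leq U_{\eta_1}-U_0=\sum_n\log\left(1+\frac{\eta_1^2}{s_n^2}\right)\lesssim\log N\sum_n\frac{\eta_1^2}{s_n^2+\eta_1^2}=N\eta_1\log N\,\im\ntr{G(\eta_1)},
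\]
and the right side is $\prec N^\delta$. Off $\Omega_w$ we use the crude bound $\E\int_K|U_0|^{2p}\lesssim N^{4p}$. It holds because $L(0)=\sum_n\log|\lambda_n-\zeta|^2$, all powers of the logarithm are locally integrable, and $\max_n|\lambda_n|^2\leq\tr XX^T\prec N$. By Cauchy--Schwarz, $\E\int_K|U_0|^p\mathbf 1_{\Omega_w^c}\,d^2w\lesssim1$.

Thus $\E\int_K|U_\eta|^p\lesssim N^{2\delta p}$ for $\eta=0$ and for $\eta=\eta_1$. The same bound holds in between, since $U_\eta$ is increasing in $\eta$. As $p$ and $\delta$ are arbitrary, \eqref{eq:U} follows.

\emph{Proof of \eqref{eq:R}.} By \eqref{eq:wL}, the smooth function $U=U_\eta$ satisfies $\Delta U\geq0$ and $\partial_wU=-\sqrt N(\ntr{R}+\overline z)$. Let $\chi\geq0$ be smooth, equal to $1$ near $K$, and supported in $2K$. For $w\in K$, the Cauchy--Pompeiu formula for $\chi\,\partial U$ and one integration by parts give
\[
\partial U(w)=\frac1{4\pi}\int\frac{\chi(u)\Delta U(u)}{w-u}\,d^2u-\frac1\pi\int U(u)\,\partial_u\left(\frac{\overline\partial\chi(u)}{w-u}\right)d^2u.
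\]
The kernel in the second integral is bounded, since $\overline\partial\chi$ vanishes near $K$. Using $\Delta U\geq0$ in the first integral, we get
\[
\int_K|\partial U|\lesssim\int\chi\,\Delta U+\int_{2K}|U|=\int U\Delta\chi+\int_{2K}|U|\lesssim\int_{2K}|U|.
\]
This is $\prec1$ by \eqref{eq:U} for the disc $2K$, which proves \eqref{eq:R}.
\end{proof}

\section{Computation for the real Ginibre ensemble}\label{section:ginibre}
At points $u_1,\ldots,u_k$ of the open upper half-plane, the $k$-point correlation function of the eigenvalues of $\sqrt NB$ is
\begin{equation}\label{eq:pfaffian}
\prod_{j=1}^k\Big[2i\,e^{-\re(u_j^2)}\operatorname{erfc}(\sqrt2\im u_j)\Big]\;\operatorname{Pf}\begin{bmatrix}\mathcal K(u_a,u_b)&\mathcal K(u_a,\overline u_b)\\\mathcal K(\overline u_a,u_b)&\mathcal K(\overline u_a,\overline u_b)\end{bmatrix}_{a,b=1}^k,
\end{equation}
where
\[
\mathcal K(u,v):=\frac{v-u}{2\sqrt{2\pi}}\sum_{n=0}^{N-2}\frac{(uv)^n}{n!}.
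\]
See \cite{FN,BS} for even $N$, and \cite{SW} for all $N$.

\begin{proof}[Proof of Lemma \ref{lemma:ginibre}]
By conjugation symmetry we may assume $\im z>0$. Put $u_j=\sqrt Nz+w_j$ and $y=\sqrt N\im z$, so that $y\to\infty$. It suffices to show that \eqref{eq:pfaffian} converges to $\rho^{(k)}_{\mathrm{GinUE}}(w_1,\ldots,w_k)$, uniformly for bounded $w_j$.

The $j$-th prefactor is $(1+o(1))\,2i\,e^{-|u_j|^2}/(\sqrt{2\pi}\,y)$. We absorb it into the Pfaffian, by multiplying the two rows and the two columns labeled by $j$ by its principal square root. The entries coming from $\mathcal K(u_a,u_b)$ and $\mathcal K(\overline u_a,\overline u_b)$ become $O(y^{-1})$, because $u_a-u_b=O(1)$ and the sum in $\mathcal K$ has modulus at most $e^{|u_au_b|}$.

In $\mathcal K(u_a,\overline u_b)$ we have $\overline u_b-u_a=-2iy+O(1)$. Since $|u_au_b|/N\to|z|^2<1$, Chebyshev's inequality for the Poisson distribution shows that the sum equals $e^{u_a\overline u_b}+o(e^{|u_au_b|})$. So this entry becomes $M_{ab}+o(1)$, where
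\[
M_{ab}:=\frac1\pi e^{u_a\overline u_b-\frac12|u_a|^2-\frac12|u_b|^2}=e^{i\sqrt N\im(\overline zw_a)}\cdot\frac1\pi e^{w_a\overline w_b-\frac12|w_a|^2-\frac12|w_b|^2}\cdot e^{-i\sqrt N\im(\overline zw_b)}.
\]
All entries are bounded, so \eqref{eq:pfaffian} equals $\det M+o(1)$. The phases cancel in the determinant, which leaves $\rho^{(k)}_{\mathrm{GinUE}}(w_1,\ldots,w_k)$.
\end{proof}

\end{document}
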